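# Homogeneous locally nilpotent derivations of trinomial algebras from one Wronskian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krasikov and Rassolov classified the locally nilpotent derivations of a trinomial algebra that are homogeneous under its canonical torus. We give a short elementary proof. A Wronskian identity shows that, in the main case, every such derivation has the form $\{h,\cdot\}$ for an explicit Jacobian bracket. The same identity bounds the exponents, and factoring binary forms determines $h$. The proof gives formulas and kernels for any number of relations. It yields the rigidity criterion for trinomial varieties instead of assuming it.

## 1. Introduction

### Setting

Let $\Bbbk$ be algebraically closed of characteristic zero, and let $\mathbf i^2=-1$. Take variables $S_1,\dots,S_d$ and disjoint *blocks* of variables $T_{i1},\dots,T_{in_i}$. For positive integers $l_{ij}$ put
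$$M_i=\prod_j T_{ij}^{l_{ij}},\qquad d_i=\gcd(l_{i1},\dots,l_{in_i}).$$
Let $r\ge2$. A *trinomial algebra* $R$ is the quotient of $\Bbbk[T_{ij},S_k]$ by relations of one of two types.

* **Type 1.** The blocks are numbered $1,\dots,r$. The relations are $M_i-M_j=\kappa_j-\kappa_i$, where the $\kappa_i\in\Bbbk$ are distinct.
* **Type 2.** The blocks are numbered $0,\dots,r$. Pairwise independent vectors $A_i\in\Bbbk^2$ are given, and $\sum\gamma_iM_i=0$ whenever $\sum\gamma_iA_i=0$, $\gamma_i\in\Bbbk$. These relations are spanned by the usual $r-1$ trinomials.

The canonical torus $\mathbb T$ corresponds to the finest torsion-free grading in which the variables are homogeneous and all $M_i$ have the same degree (degree zero in Type 1). Explicitly:

> **(G)** A Laurent monomial has degree zero if and only if it equals $\prod M_i^{q_i}$ with $q_i\in\mathbb Q$ and, in Type 2, $\sum q_i=0$.

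"Homogeneous" refers to this grading, and LND means locally nilpotent derivation. A *replica* of an LND $\delta$ is $g\delta$ with $g\in\ker\delta$. Two LNDs are *equivalent* if their kernels agree.

Given a tuple $C=(c_i)$, write $x_i=T_{ic_i}$ and $a_i=l_{ic_i}$. Let $t$ denote the collection of all other variables, including the $S_k$. A **$C$-derivation** is a nonzero homogeneous LND that kills $t$. We write $\partial_i=\partial/\partial x_i$, and $N'=\partial_iN$ for a monomial $N$ in block $i$.

### Previous results

LNDs homogeneous for the finest grading, torsion included, were studied in [AHHL, Z] and classified in [GZ, R]. Rigid trinomial varieties were classified in [G, EGS]. The $\mathbb T$-homogeneous LNDs were classified by Krasikov and Rassolov [KR], who obtain:

* formulas in Type 1 (Theorem 2.2);
* in Type 2, the possible tuples $C$ and the number of equivalence classes for each (Theorem 4.1);
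* in Type 2 with one relation, formulas and kernels (Theorem 4.4).

Theirs is the only proof I know, and its difficulty lies in Type 2. It passes to a surface over the algebraic closure of $\Bbbk(t)$ and applies the rigidity criterion of [EGS]. That criterion rests in turn on the hypersurface case, a rationality criterion, and results of [FM]. Three families of surfaces remain. They are treated, respectively, by the classification of LNDs of the plane, by Demazure roots and their restriction to subtori, and by polyhedral divisors. Each family of derivations is then descended to $R$.

### The theorem

In Type 2 put
$$e_i=\gcd\bigl(d_i,\ \operatorname{lcm}_{j\ne i}d_j\bigr),\qquad P_i=M_i^{1/e_i},\qquad [ij]=\det(A_i,A_j).$$
Thus $P_i$ is a monomial and $e_i\mid d_i\mid a_i$. Define
$$\pi_{ij}=[ij]\prod_{k\ne i,j}M_k',\qquad \{f,g\}=\sum_{i,j}\pi_{ij}\,\partial_if\,\partial_jg,\qquad D_f=\{f,\cdot\}.$$
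We check in §3 that this bracket is well defined on $R$. For any numbering of the blocks we may rescale variables so that $M_0+M_1+M_2=0$, and we do so.

**Theorem A.** *Let $R$ be of Type 2.*

1. *Every nonzero homogeneous LND is a replica of some $\partial/\partial S_k$ or is a $C$-derivation for some $C$.*
2. *A $C$-derivation exists if and only if, after renumbering the blocks, $a_k=1$ for all $k\ge3$ and one of the cases in the table holds. Here $e=\gcd(d_0,d_1)$.*

| Case | Condition | Admissible forms $\ell\neq0$ |
|---|---|---|
| I | $a_2=1$ | all $\lambda_0P_0+\lambda_1P_1$ if $e\in\{a_0,a_1\}$; otherwise only $P_0$ and $P_1$ |
| II | $a_0=d_0=a_1=d_1=2$, $\ a_2\ge2$, $\ (a_2,d_2)\ne(2,2)$ | $P_0\pm\mathbf iP_1$ |
| III | $a_i=d_i=2$ for $i=0,1,2$ | $\lambda_0P_0+\lambda_1P_1+\lambda_2P_2$ with $\sum\lambda_i^2=0$ |

3. *For admissible $\ell$, put $u_\ell=x_i$ if $\ell$ is proportional in $R$ to some $P_i$, $0\le i\le r$, and put $u_\ell=\ell$ otherwise. Then $D_{u_\ell}$ is a $C$-derivation with kernel $\Bbbk[t,u_\ell]$. Non-proportional forms give different kernels. Every $C$-derivation is a replica of one of the $D_{u_\ell}$.*

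Theorem A contains Theorems 4.1 and 4.4 of [KR], with a small correction to one kernel (§7). Type 1 is treated in §8.

**What is new.** The proof works for all $r$ at once and uses none of the classification results listed above. Part 3 supplies formulas and kernels for all $r$, whereas [KR] states them for $r=2$. Only two outside facts are used: the local slice theorem, recalled below, and the fact that $R$ is a domain of dimension (number of variables) $-\,(r-1)$ [HW, Theorem 1.2].

**Borrowed ideas.** The Wronskian estimate is the one behind the Mason–Stothers theorem and its version for LNDs [F, Theorem 2.48]. Lemma 5 adapts a cyclic grading argument of Freudenburg and Moser-Jauslin [FM]. Factoring homogeneous invariants into binomials appears in [KZ], and Jacobian descriptions of LNDs go back to Makar-Limanov and Daigle (see [F]). Lemma 2 is known [R, KR], and §8 is essentially the argument of [KR]. Both are included for completeness.

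## 2. Preliminaries

Let $\delta\ne0$ be an LND of $R$, and let $L=\operatorname{Frac}(\ker\delta)$. There is $s\in R$ with $\delta s\ne0=\delta^2s$. The local slice theorem [F, Principle 11] says that, for any such $s$, the ring $R$ lies in the polynomial ring $L[s]$, and $\delta=\delta(s)\,d/ds$. Hence
$$\nu(f)=\max\{n:\delta^nf\ne0\}=\deg_sf$$
is additive on products, and $\nu(\delta f)<\nu(f)$ for $f\ne0$. Here $\nu(0)=-\infty$. This has the following standard consequences.

* **(L1)** Every factor of a nonzero element of $\ker\delta$ lies in $\ker\delta$. Also, $R$ has transcendence degree one over $\ker\delta$.
* **(L2)** If $f\mid\delta f$, then $\delta f=0$.
* **(L3)** If $D$ is a derivation of $R$, $h\in R$, and $hD$ is a nonzero LND, then $Dh=0$ and $D$ is an LND.

For (L3), apply (L2) to $hD$ and $h$ to get $Dh=0$. Then $(hD)^n=h^nD^n$.

**Lemma 1.** *In either type, an element of $R$ divisible by every $M_i'$ is divisible by $\prod M_i'$.*

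*Proof.* It suffices to show that $M_i'\mid M_j'g$ implies $M_i'\mid g$ for $i\ne j$. In Type 1 this holds because the ideal $(M_i',M_j')$ contains the unit $M_i-M_j$.

In Type 2, the relations express each other $M_k$ through $M_i$ and $M_j$. So $R$ is a free module over the polynomial ring in blocks $i$ and $j$. A basis consists of the monomials in the remaining variables that are divisible by no $M_k$. The implication holds in that polynomial ring, hence coordinatewise in $R$. ∎

**Lemma 2.** *In either type, a nonzero homogeneous LND $\delta$ is a replica of some $\partial/\partial S_k$ or is a $C$-derivation for some $C$.*

*Proof.* We use two $\mathbb Z$-gradings. Both are coarsenings of (G), so $\delta$ is homogeneous for them.

Give $S_k$ degree $1$ and all other variables degree $0$. If $\delta S_k\ne0$, then $\delta S_k$ has degree $0$ by (L2). So $\delta$ has degree $-1$, kills all other variables, and is a replica of $\partial/\partial S_k$.

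Next let $y,z$ be two variables of one block, with exponents $p,q$. Give them degrees $q,-p$, and give all other variables degree $0$. If $\deg\delta\ge0$, then $\delta y$ has positive degree, so $y\mid\delta y$. Otherwise $\delta z$ has negative degree, so $z\mid\delta z$. By (L2), $\delta$ kills $y$ or $z$. ∎

This proves part 1 of Theorem A. In §§3–7, $R$ is of Type 2 and $C$ is fixed. The algebra $R$ is algebraic over $\Bbbk[t,x_0,x_1]$, so by the dimension formula $t,x_0,x_1$ is a transcendence basis.

## 3. The Wronskian identity

In the polynomial ring we have $\{x_i,M_j\}=[ij]\prod_{k\ne i}M_k'$. Hence $\{x_i,\sum\gamma_jM_j\}=0$ whenever $\sum\gamma_jA_j=0$, and the bracket descends to $R$. The derivation $D_u$ kills $t$ and $u$. It is homogeneous if $u$ is, because the degree of $\pi_{ij}/(x_ix_j)$ is the same for all $i\ne j$.

Define a weight by $w(x_i)=1/a_i$ and $w(t)=0$. This is a coarsening of (G). A homogeneous $u$ satisfies Euler's identity $\sum_i (x_i/a_i)\,\partial_iu=w(u)u$, and $w(u)>0$ unless $u\in\Bbbk[t]$.

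**Proposition 3.** *Let $\delta$ be a derivation of $R$ that kills $t$. There is $h\in R$ such that*
$$\frac{x_i}{a_i}\,\delta x_j-\frac{x_j}{a_j}\,\delta x_i=h\,\pi_{ij}\qquad\text{for all } i,j,\tag{1}$$
$$w(u)\,u\,\delta=h\,D_u\qquad\text{for all homogeneous }u\in\ker\delta.\tag{2}$$
*If $\delta$ is a $C$-derivation, then $h$ is a nonzero homogeneous element of $\ker\delta$ with $w(h)>0$, and*
$$\delta=D_h/w(h).$$

*Proof.* Write $A_i=(\alpha_i,\beta_i)$. By the relations, there are $p,q\in R$ with $M_i=\alpha_ip+\beta_iq$ for all $i$. Put $W=p\,\delta q-q\,\delta p$. Then
$$M_i\,\delta M_j-M_j\,\delta M_i=[ij]\,W.$$
Since $M_i=M_i'x_i/a_i$ and $\delta M_i=M_i'\,\delta x_i$, every $M_i'$ divides $W$. By Lemma 1, $W=h\prod M_k'$. Cancelling $M_i'M_j'$ gives (1). Multiplying (1) by $\partial_iu$ and summing over $i$ gives $w(u)u\,\delta x_j=hD_ux_j$, which is (2).

Now let $\delta$ be a $C$-derivation. Its kernel is graded, and by transcendence degree it is larger than $\Bbbk[t]$. So it contains a homogeneous $u\neq0$ with $w(u)>0$. The left side of (2) is then a nonzero LND. Thus $h\ne0$, and (L3) gives $D_uh=0$, so $\delta h=0$. By (1), $h$ is homogeneous.

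Also by (1), $h\pi_{01}$ vanishes in
$$R/(x_0,x_1)=\Bbbk[t,x_2,\dots,x_r]/(M_2,\dots,M_r).$$
If $h$ lay in $\Bbbk[t]$, then $h\pi_{01}$ would have degree $a_k-1$ in each $x_k$, $k\ge2$, and could not vanish there. Hence $w(h)>0$. Finally, take $u=h$ in (2). ∎

In §§4–5, $\delta$ is a $C$-derivation and $\nu_i=\nu(x_i)$. Applying $\nu$ to (1) gives
$$\sum_{k\ne i,j}(a_k-1)\nu_k<\nu_i+\nu_j\qquad(i\ne j).\tag{3}$$

## 4. The exponents

**Lemma 4.** *A Laurent monomial of degree zero is a Laurent monomial in the $P_i$. Consequently, every homogeneous element of $R$ is a monomial times a homogeneous element of $B=\Bbbk[P_0,\dots,P_r]\subseteq R$.*

*Proof.* In (G), integrality of the exponents gives $q_i\in\frac1{d_i}\mathbb Z$. Together with $q_i=-\sum_{j\ne i}q_j$, this gives $q_i\in\frac1{e_i}\mathbb Z$. For the second claim, divide a homogeneous polynomial by the greatest common divisor of its monomials. Since the $P_i$ involve disjoint variables, the quotient is a polynomial in the $P_i$. ∎

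**Lemma 5.** *If $a_i>e_i$ and $\nu_i>0$, then $\nu_i=1$, and $\nu_j\ne1$ for all $j\ne i$. In particular, there is at most one such index $i$.*

*Proof.* Let $b=a_i/e_i>1$. By Lemma 4, the exponent of $x_i$ modulo $b$ defines a coarsening of (G). In this $\mathbb Z/b$-grading, every element of nonzero degree is divisible by $x_i$. By (L2), $\delta x_i$ has degree $0$, so $\delta$ has degree $-1$. Therefore $x_i$ divides $\delta^2x_i$, and it divides $\delta x_j$ for $j\ne i$.

Since $\nu(\delta^2x_i)<\nu_i$, the first divisibility forces $\delta^2x_i=0$. By (L1), the second shows that $\delta x_j$ is not a nonzero element of $\ker\delta$. ∎

**Proposition 6.** *After renumbering, $a_k=1$ for $k\ge3$ and one of Cases I–III holds. In Cases II and III, all $\nu_i$ are positive.*

*Proof.* Let $J=\{i:a_i>1\}$. If $|J|\le2$, we are in Case I. Suppose $|J|\ge3$.

If some $\nu_i=0$, choose distinct $j,k\in J\setminus\{i\}$. Then (3) gives $\nu_k<\nu_j<\nu_k$. So all $\nu_i$ are positive. If $J$ contained four indices, say $0,1,2,3$, then (3) would give $\nu_2+\nu_3<\nu_0+\nu_1<\nu_2+\nu_3$. So we may take $J=\{0,1,2\}$.

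For $k\in J$, (3) says $a_k\nu_k<\nu_0+\nu_1+\nu_2$. Hence $1/a_0+1/a_1+1/a_2>1$. Up to order, $(a_0,a_1,a_2)$ is therefore $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

Suppose $a_k=e_k$ for all $k\in J$. Then $a_k=d_k$, and each entry of the triple divides the least common multiple of the other two. Only $(2,2,2)$ qualifies, and we are in Case III.

Otherwise, say $a_2>e_2$. Lemma 5 gives $\nu_2=1$, $a_0=e_0$ and $a_1=e_1$. Now (3) gives
$$(a_0-1)\nu_0\le\nu_1,\qquad (a_1-1)\nu_1\le\nu_0.$$
Hence $a_0=a_1=2$, and so $d_0=d_1=2$. Since $e_2=\gcd(d_2,2)$, the condition $a_2>e_2$ is equivalent to $(a_2,d_2)\ne(2,2)$. This is Case II. ∎

## 5. The kernel

In all three cases $e_0=e_1=e$, $e_2\le2$, and $e_k=1$ for $k\ge3$. If $k\ge2$ and $e_k=1$, then
$$P_k=M_k=\alpha P_0^e+\beta P_1^e\quad\text{for some }\alpha,\beta\in\Bbbk^\times.\tag{4}$$
As $P_0$ and $P_1$ are algebraically independent, there are two possibilities for $B$.

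* If $e_2=1$, then $B=\Bbbk[P_0,P_1]$. Call any nonzero linear form in $P_0,P_1$ a *line*.
* If $e_2=2$, then $B$ is generated by $P_0,P_1,P_2$ with the single relation $P_0^2+P_1^2+P_2^2=0$. Identify $B$ with $\Bbbk[\sigma^2,\sigma\tau,\tau^2]$ by
$$P_0=\sigma^2-\tau^2,\qquad P_1=\mathbf i(\sigma^2+\tau^2),\qquad P_2=2\sigma\tau.$$
Call the square of a nonzero linear form in $\sigma,\tau$ a *line*. The discriminant of $\sum\lambda_iP_i$ is $4\sum\lambda_i^2$, so the lines are the nonzero forms $\sum\lambda_iP_i$ with $\sum\lambda_i^2=0$.

Binary forms split into linear factors. So in both situations, *the square of a nonconstant homogeneous element of $B$ is a product of lines.*

**Proposition 7.** *Up to a scalar, $\ker\delta$ contains exactly one line $\ell$, and this line is admissible. Moreover, $\ker\delta=\Bbbk[t,u_\ell]$ and $\delta$ is a replica of $D_{u_\ell}$.*

*Proof.* **There is exactly one line.** By Lemma 4 and (L1), $\ker\delta$ is generated by $t$, by $B\cap\ker\delta$, and by those $x_i$ that it contains. Also, $x_i\in\ker\delta$ if and only if $P_i\in\ker\delta$. Since $\ker\delta\ne\Bbbk[t]$, the kernel contains a nonconstant homogeneous $F\in B$. By (L1), it contains all the lines in a factorization of $F^2$.

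If the kernel contained two non-proportional lines, then $B$ would be algebraic over $\ker\delta$. Then $\delta$ would kill every $P_i$, hence every $x_i$, which is impossible. So there is just one line $\ell$, and every such $F$ is a scalar times a power of $\ell$. Thus $B\cap\ker\delta=\Bbbk[\ell]$.

**The line is admissible.** In Case III there is nothing to prove.

In Case I, suppose $\ell$ is proportional to neither $P_0$ nor $P_1$. Then $\nu_0,\nu_1>0$, and Lemma 5 gives $a_0=e$ or $a_1=e$.

In Case II we have $a_2>e_2$, so $\nu_2=1$ and $R\subseteq L[x_2]$. The product
$$(P_0+\mathbf iP_1)(P_0-\mathbf iP_1)=-M_2$$
is a monomial in $x_2$ over $L$, and hence so is each factor. Suppose neither factor lies in $\ker\delta$. Then both vanish under the evaluation $L[x_2]\to L$ at $x_2=0$. So do $P_0$ and $P_1$, hence all $M_i$, and hence all $x_i$, since the variables $t$ are units of $L$. As $w(h)>0$, the element $h$ vanishes too. This contradicts $h\in L^\times$. So one of the two factors lies in $\ker\delta$, and it is a line.

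**The kernel and the derivation.** We have $x_i\in\ker\delta$ exactly when $P_i$ is a scalar times a power of $\ell$. By Proposition 6 this can happen only in Case I. There every $P_i$ is a squarefree binary form in $P_0,P_1$, by (4), so the condition says that $P_i$ is proportional to $\ell$. This holds for at most one $i$. Therefore $\ker\delta=\Bbbk[t,u]$, where $u=u_\ell$.

In particular, $h=H(t,u)$ for a polynomial $H$. Proposition 3 and the chain rule give
$$\delta=\frac1{w(h)}\,\frac{\partial H}{\partial u}(t,u)\;D_u .$$
By (L3), $D_u$ is an LND and $\delta$ is a replica of it. ∎

## 6. Existence

Suppose $C$ is as in part 2 of Theorem A. Let $\ell$ be admissible, and put $u=u_\ell$. Let $K=\Bbbk(t)$, and consider the localization $R_K=R\otimes_{\Bbbk[t]}K$. In it, the relations eliminate every $x_k$ with $k\ge2$ and $a_k=1$. We exhibit a nonzero $K$-linear LND of $R_K$ that kills $u$.

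In Case I, $R_K=K[x_0,x_1]$. Either $u\in\{x_0,x_1\}$, or, say, $a_0=e$ and $u=\beta x_0+\gamma x_1^{a_1/e}$ with $\beta,\gamma\in K^\times$. So $u$ is one of a pair of coordinates on this plane. Take the partial derivative with respect to the other coordinate.

In Cases II and III,
$$R_K=K[u,v,z]/(uv-cz^n)\quad\text{with }c\in K^\times,\ n=a_2.$$
In Case II take $\{u,v\}=\{P_0\pm\mathbf iP_1\}$ and $z=x_2$. In Case III change $\sigma,\tau$ linearly so that $u=\sigma^2$, and take $v=\tau^2$, $z=\sigma\tau$. The required LND is $u\mapsto0$, $z\mapsto u$, $v\mapsto cnz^{n-1}$.

Clearing denominators from $\Bbbk[t]$ gives a nonzero LND $\delta$ of $R$ that kills $t$ and $u$. By (2), $hD_u=w(u)u\delta$ is a nonzero LND. By (L3), so is $D_u$. It is homogeneous, so it is a $C$-derivation. Its kernel contains the line $\ell$. By Proposition 7, the kernel equals $\Bbbk[t,u]$ and determines $\ell$ up to a scalar.

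This completes the proof of Theorem A. ∎

## 7. The statements of Krasikov and Rassolov

**Equivalence classes** [KR, Theorem 4.1]. Their condition (a) is Case I, and their condition (b) is Cases II and III. By Theorem A, the classes of $C$-derivations correspond bijectively to the admissible forms up to scalars.

In Case I, the condition $e\in\{a_0,a_1\}$ says that $a_0$ or $a_1$ divides all exponents in blocks $0$ and $1$. If it holds, the classes form a projective line. Otherwise there are exactly two. In Case II there are exactly two classes, and in Case III they form a conic. This is their count.

**One relation** [KR, Theorem 4.4]. For the relation $M_0+M_1+M_2=0$ we may take $[01]=[12]=[20]=1$. Then $D_u$ is given by a cross product:
$$(D_ux_0,\,D_ux_1,\,D_ux_2)=(M_0',M_1',M_2')\times(\partial_0u,\partial_1u,\partial_2u).$$
Substituting gives the four families of [KR, Construction 4.3]. Here $\lambda\in\Bbbk^\times$ and $\mu=\pm\mathbf i$.

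**(a)** In Case I with $u=x_1$,
$$-D_u=(M_2',\ 0,\ -M_0').$$

**(b)** In Case I with $a_0=e$ and $u=\lambda P_0-P_1$,
$$D_u=(P_1'M_2',\ \ \lambda P_0'M_2',\ \ -M_0'P_1'-\lambda P_0'M_1').$$

**(c)** In Cases II and III with $u=\mu P_0+P_1$,
$$-\mu D_u=(\mu P_1'M_2',\ \ P_0'M_2',\ \ -\mu M_0'P_1'-P_0'M_1').$$

**(d)** In Case III with $u=\sum\lambda_iP_i$ and $(\lambda_0,\lambda_1,\lambda_2)=(1-\lambda^2,\,-\mathbf i(1+\lambda^2),\,2\lambda)$,
$$\tfrac12D_u=\bigl(P_1'P_2'(\lambda_2P_1-\lambda_1P_2),\ \ P_0'P_2'(\lambda_0P_2-\lambda_2P_0),\ \ P_0'P_1'(\lambda_1P_0-\lambda_0P_1)\bigr).$$

The parametrization in (d) covers the conic $\sum\lambda_i^2=0$ except for the two points in (c). So, up to scalars and permutations of the blocks, the list contains every $D_{u_\ell}$. Every $C$-derivation is therefore a replica of a listed one.

The kernel is $\Bbbk[t,u]$, with one exception that is not noted in [KR]. In (b) with $a_0=1$ and $\lambda=-1$ we have $u=M_2$, and the formula gives $D_ux_2=0$. The kernel is then $\Bbbk[t,x_2]$, which is strictly larger than $\Bbbk[t,M_2]$ when $n_2>1$.

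**Rigidity.** Order the grading group. The top homogeneous component of a nonzero LND is again a nonzero LND. Hence $R$ is non-rigid if and only if $d>0$ or some tuple $C$ satisfies part 2 of Theorem A. This is the criterion of [EGS, Theorem 3].

## 8. Type 1

Define $\delta_C$ by $\delta_Ct=0$ and $\delta_Cx_i=\prod_{k\ne i}M_k'$. It sends every $M_i$ to $\prod_kM_k'$, so it is a well-defined homogeneous derivation of $R$.

**Theorem B** ([KR, Theorem 2.2]). *Let $R$ be of Type 1.*

1. *The derivation $\delta_C$ is an LND if and only if at most one $a_i$ exceeds $1$. Every homogeneous LND is a replica, with homogeneous multiplier, of such a $\delta_C$ or of some $\partial/\partial S_k$.*
2. *Every homogeneous element of $\ker\partial/\partial S_k$ is a monomial not involving $S_k$ times a polynomial in the $U_i=M_i^{1/d_i}$.*
3. *If $\delta_C$ is an LND, the homogeneous elements of its kernel are the scalar multiples of monomials in $t$.*

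*Proof.* Let $\delta$ be a $C$-derivation. The elements $\delta M_i=M_i'\,\delta x_i$ are all equal, so by Lemma 1 they equal $h\prod M_k'$ for a homogeneous $h$. Thus $\delta=h\delta_C$. By (L3), $\delta_C$ is an LND that kills $h$.

If $a_i,a_j>1$ with $i\ne j$, then $x_i\mid\delta_Cx_j$ and $x_j\mid\delta_Cx_i$. Local nilpotency would give $\nu(x_i)<\nu(x_j)<\nu(x_i)$, which is impossible. Conversely, suppose that $a_k=1$ for all $k\ne1$, after renumbering. Then $\delta_Cx_1\in\Bbbk[t]$ and $\delta_Cx_k\in\Bbbk[t,x_1]$, so $\delta_C$ is an LND. Together with Lemma 2, this proves part 1.

By (G), as in Lemma 4, every homogeneous element is a monomial times a polynomial $F$ in the $U_i$. This gives part 2.

In part 3, $U_k=M_k=U_1^{d_1}+\text{const}$ for $k\ne1$, so $F$ is a polynomial in $U_1$. All the $x_i$, and hence $U_1$, have positive degree $\nu$ with respect to $\delta_C$. So a nonzero such product lies in the kernel exactly when $F$ is constant and the monomial involves only $t$. ∎
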